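# Maximum Likelihood in the Bradley–Terry Model with Arbitrary Strengths

Claude

*Autonomous unpublished manuscript*

## Abstract

Paired comparisons often involve players whose strengths differ by many orders of magnitude, yet it has not been known which strengths the maximum likelihood estimator (MLE) of the Bradley–Terry model can recover. We settle this question for round-robin tournaments. For every number of players, number of games and vector of strengths, we determine the uniform risk of the MLE up to universal constants. The risk is the sum of three terms: the noise in individual scores, the fluctuation across the whole field, and a bias that accumulates from the weakest player to the strongest. This gives a necessary and sufficient condition for uniform consistency. With $n$ players and one game per pair, it replaces the condition $o(\sqrt{n/\log n})$ of Simons and Yao on the largest strength ratio by the sharp condition $o(n)$. It also shows that the MLE can be inconsistent even though every pairwise Cramér–Rao bound tends to zero at a polynomial rate. The analysis starts from a monotonicity lemma, which implies that the range of the fitted parameters is a convex function of the scores.

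## 1 Introduction

Paired comparisons are used to rank athletes, products, journals and language models. The standard model is that of Zermelo (1929) and Bradley and Terry (1952), in which player $i$ beats player $j$ with log-odds $\theta_i-\theta_j$. Fang et al. (2026) give a recent survey. In a large field the best and worst players can be very far apart, so the *dynamic range* $M=\max_{i,j}\exp(\theta_i-\theta_j)$ should be allowed to grow with the number of players $n$.

The basic asymptotic result is due to Simons and Yao (1999). For a round-robin tournament, they proved that the MLE is uniformly consistent if $M=o(\sqrt{n/\log n})$, and asymptotically normal if $M=o(n^{1/10}/(\log n)^{1/5})$. The theory was extended to sparse designs by Yan, Yang and Xu (2012) and Han et al. (2020), and made sharp for bounded $M$ by Chen et al. (2019) and Gao, Shen and Zhang (2023). General designs have been studied through effective resistances by Hendrickx, Olshevsky and Saligrama (2020), Chen (2023), and Han, Luo and Xu (2026).

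These entrywise results control the strengths through the largest difference between two players who meet. In a round robin this is again $\log M$. Other work goes beyond $M$ for different purposes. Bong and Rinaldo (2022) use the Fisher information to study existence and $\ell_2$ error. Chen, Gao and Zhang (2022) allow a large range of regularly spaced strengths, but rank the players by fitting local groups. It has been observed that the behavior of the MLE depends on the whole configuration of parameters (Yan, 2025; Peng et al., 2025). To our knowledge, no necessary and sufficient condition for uniform consistency has been found.

In this paper, we determine the uniform risk of the MLE up to universal constants, with no assumption on the strengths. The answer is expressed through the function

$$V(t)=\sum_{j=1}^n \exp(-|t-\theta_j|),$$

which counts the effective opponents of a player of strength $t$. With one game per pair, the MLE is uniformly consistent if and only if

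$$\sum_{i=1}^n \frac1{V(\theta_i)^{2}}+\int_{\min\theta}^{\max\theta}\frac{dt}{V(t)^{2}}\longrightarrow 0 .$$

The integral measures a lack of information. The sum measures a bias of the MLE, and it can diverge while information is plentiful.

Our approach comes from Chen, Kato and Leng (2021). They showed that the fitted parameters of their sparse $\beta$-model are ordered like the degrees, so that a search over all subsets of nodes reduces to one nested family. The corresponding ordering for tournaments is classical, and its connection with majorization was studied by Joe (1988). We use the reduction for error analysis rather than computation. After sorting, the MLE lies in a single cone on which a suitably weighted total of expected scores is concave, and this leads to our lower bounds. For the upper bound, we show that only the nested cuts separating weaker from stronger players need to be controlled.

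Section 2 describes the model and its Fisher information. Section 3 states the main theorem and the results behind it. Section 4 gives examples, and Section 5 concludes. All proofs are in the Appendix.

### 1.1 Notation

Let $\sigma(x)=1/(1+\exp(-x))$. For $x\in\mathbb R^n$, put $\operatorname{osc}(x)=\max_i x_i-\min_i x_i$. The unit vectors are $e_1,\dots,e_n$, and $L^+$ is the pseudoinverse of $L$. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

## 2 Bradley–Terry Model

There are $n\ge2$ players, and each pair plays $N\ge1$ games. All games are independent, and $i$ beats $j$ with probability $\sigma(\theta_i-\theta_j)$. For the analysis only, we label the players so that $\theta_1\le\dots\le\theta_n$.

Let $Y_{ij}$ be the fraction of their games that $i$ wins against $j$, and put $Y_{ii}=1/2$. Define

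$$s_i=\sum_j Y_{ij},\qquad m_i(y)=\sum_j\sigma(y_i-y_j),\qquad \xi=s-m(\theta).$$

An MLE is a solution of $m(\hat\theta)=s$. When it exists, it is unique up to a common shift. We measure its error by

$$\mathcal E=\operatorname{osc}(\hat\theta-\theta)=\max_{i,j}\big|(\hat\theta_i-\hat\theta_j)-(\theta_i-\theta_j)\big|,$$

and set $\mathcal E=\infty$ if it does not exist.

The Jacobian $L(y)$ of $m$ is the graph Laplacian with weights $\sigma'(y_i-y_j)$. Put $L=L(\theta)$ and $w_{ij}=\sigma'(\theta_i-\theta_j)$. The Fisher information is $NL$. Hence the Cramér–Rao bound for $\theta_i-\theta_j$ is $R_{ij}/N$, where $R_{ij}=(e_i-e_j)^TL^+(e_i-e_j)$ is the effective resistance.

These resistances can be computed up to a factor of four. Write

$$V_i=V(\theta_i),\qquad d(a,b)=\Big|\int_a^bV(t)^{-2}dt\Big|,\qquad d_{ij}=d(\theta_i,\theta_j).$$

**Proposition 1.** *In the network with conductances $\exp(-|\theta_i-\theta_j|)$, the effective resistance between $i\ne j$ is exactly*

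$$\varrho_{ij}=V_i^{-1}+V_j^{-1}+2d_{ij}.$$

*Consequently $\varrho_{ij}\le R_{ij}\le4\varrho_{ij}$.*

The proof uses the familiar fact that the exponential kernel is the Green function of a second-order operator. Our results involve three quantities:

$$\kappa=E\min\Big\{1,\max_i\frac{|\xi_i|}{V_i}\Big\},\qquad \varrho=\varrho_{1n},\qquad B=\sum_{i=1}^nV_i^{-2}.$$

The first is the noise in the individual scores. It satisfies

$$\kappa\lesssim\min\Big\{\Big(\frac{B}{N^2}\Big)^{1/4},\ \Big(\frac{\log n}{N\min_iV_i}\Big)^{1/2}\Big\}.\tag{1}$$

## 3 Parameter Estimation in the Bradley–Terry Model

### 3.1 Risk of the MLE

**Theorem 1 (Uniform risk).** *For all $n\ge2$, $N\ge1$ and $\theta\in\mathbb R^n$,*

$$E\min\{1,\mathcal E\}\ \asymp\ \min\Big\{1,\ \kappa+\sqrt{\frac{\varrho}{N}}+\frac BN\Big\}.$$

**Corollary 1 (Consistency).** *Along any sequence of models, $\mathcal E\to0$ in probability if and only if $(\varrho+B)/N\to0$.*

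For $N=1$ this is the condition in the Introduction, since $B\to0$ forces $V_1,V_n\to\infty$.

Theorem 1 is not a worst-case statement: both bounds hold at every $\theta$. The term $\sqrt{\varrho/N}$ has the order of the Cramér–Rao standard error for comparing the two extreme players.

The term $B/N$ is an incidental parameter bias in the sense of Neyman and Scott (1948). Noise scatters the fitted strengths, and the curvature of $\sigma$ then pushes weaker and stronger players apart. If $q$ players lie in a unit interval and dominate $V$ there, that interval contributes order $1/(Nq)$. The contributions of successive intervals all have the same sign, so they add up.

### 3.2 Monotonicity and lower bounds

Let $x^\uparrow$ denote the nondecreasing rearrangement of $x$. Let $\varphi$ solve $L\varphi=e_n-e_1$. Thus $\varphi$ is the potential of a unit current between the strongest and weakest players.

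**Lemma 1 (Monotonicity lemma).**

*(i) If $\hat\theta$ exists, then $\hat\theta_i<\hat\theta_j$ exactly when $s_i<s_j$. In particular, $m(\hat\theta^\uparrow)=s^\uparrow$.*

*(ii) $\varphi_1\le\dots\le\varphi_n$.*

Together, the two parts give a deterministic inequality.

**Theorem 2 (Overdispersion).** *Whenever the MLE exists,*

$$\operatorname{osc}(\hat\theta)\ge\operatorname{osc}(\theta)+\langle\varphi,s-m(\theta)\rangle .$$

Because $\theta$ is arbitrary, the range of the MLE has a supporting hyperplane at every point of its domain. It is therefore a convex function of the scores. The variable $Z=\langle\varphi,\xi\rangle$ on the right has mean zero and variance $R_{1n}/N$, which gives the first lower bound below. The second comes from quantifying the concavity used to prove Theorem 2.

**Proposition 2.** *For all $n$, $N$ and $\theta$,*

*(i) $P\big(\mathcal E\ge c\min\{1,\sqrt{\varrho/N}\}\big)\ge c$;*

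*(ii) $P\big(\mathcal E\ge c\min\{1,B/N\}\big)\ge c$.*

### 3.3 Nested cuts and the upper bound

The next lemma bounds the response of the network to any input. The only cuts it involves, apart from single players, are the nested sets $\{i:\theta_i>t\}$.

**Lemma 2.** *Let $\tilde L$ be a Laplacian with symmetric weights satisfying $\Lambda^{-1}\le\tilde w_{ij}\exp(|\theta_i-\theta_j|)\le\Lambda$. If $\sum_ir_i=0$, then*

$$\operatorname{osc}(\tilde L^+r)\le C_\Lambda\Big\{\max_i\frac{|r_i|}{V_i}+\sum_i\frac{|r_i|}{V_i^2}+\int\Big|\sum_{i:\theta_i>t}r_i\Big|\frac{dt}{V(t)^2}\Big\},$$

*where $C_\Lambda$ depends only on $\Lambda$.*

Only comparability of the weights is required, so the lemma also applies at random parameter values near $\theta$. We apply it to the quadratic remainder left by one Newton step. Such remainders were treated as electrical flows by Chen (2023) and by Han, Luo and Xu (2026).

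**Theorem 3 (Linear expansion).** *Let $x=L^+\xi$.*

*(i) There is a random variable $Q\ge0$ with $EQ\lesssim(\varrho+B)/N$ and the following property. On the event $\operatorname{osc}(x)^2+Q\le c$, the MLE exists and*

$$\operatorname{osc}(\hat\theta-\theta-x)\lesssim\operatorname{osc}(x)^2+Q.$$

*(ii) If $\varrho\le N$, then $\operatorname{osc}(x)\le8\max_i|\xi_i|/V_i+W$, where $W\ge0$ and $EW\lesssim\sqrt{\varrho/N}$.*

## 4 Examples

### 4.1 Conditions on the dynamic range

We first return to the setting of Simons and Yao (1999). The number of games $N$ may depend on $n$.

**Corollary 2.**

*(i) The MLE is uniformly consistent along every sequence of parameters with dynamic range at most $M_n$ if and only if $M_n=o(nN)$.*

*(ii) If the dynamic range is at most $M_n$ and $M_n\log n=o(\sqrt{nN})$, then for any sequence of pairs $i\ne j$,*

$$\frac{(\hat\theta_i-\hat\theta_j)-(\theta_i-\theta_j)}{\sqrt{R_{ij}/N}}\xrightarrow{d}\mathcal N(0,1).$$

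The worst case in (i) is a single player far ahead of all the others. When strengths are spread evenly, the dynamic range can be much larger.

### 4.2 Equally spaced strengths

**Corollary 3.** *Let $N=1$ and $\theta_i=Di/n$, where $1\le D\le n$.*

*(i) The MLE is uniformly consistent if and only if $D=o(\sqrt n)$.*

*(ii) If $(n\log n)^{1/3}\le D\le\sqrt n$, then $E\min\{1,\mathcal E\}\asymp D^2/n$.*

*(iii) If $D=n^\gamma$ with $1/2\le\gamma<2/3$, the MLE exists with probability tending to one and $\max_{i,j}R_{ij}\lesssim n^{3\gamma-2}\to0$. Nevertheless, the MLE is not uniformly consistent.*

Part (i) allows a dynamic range of $\exp(o(\sqrt n))$. Part (iii) shows that existence together with uniformly small Cramér–Rao bounds does not guarantee consistency.

## 5 Conclusion

We have determined the uniform risk of the Bradley–Terry MLE in round-robin tournaments for arbitrary strengths, and with it the exact condition for uniform consistency. Sorting the players identifies the direction of the bias and reduces the error analysis to nested cuts.

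Two questions remain. First, our lower bounds concern the MLE, and we have not shown that another estimator removes the term $B/N$ for every $\theta$. Second, the monotonicity lemma requires every pair to play equally often, so incomplete designs will need a different argument.

## Appendix A: Proofs

Put $k_j(t)=\exp(-|t-\theta_j|)$ and $k_{ij}=k_j(\theta_i)$. Define

$$v(t)=\sum_j\sigma'(t-\theta_j),\qquad v_i=v(\theta_i),\qquad p_j(t)=\frac{\sigma'(t-\theta_j)}{v(t)}.$$

We use the following elementary facts throughout.

- We have $\frac14\exp(-|x|)\le\sigma'(x)\le\exp(-|x|)$. Hence $k_{ij}/4\le w_{ij}\le k_{ij}$ and $V/4\le v\le V$. Also, $\sigma''(x)=-\sigma'(x)\tanh(x/2)$.
- We have $k_a(t)k_b(t)\le k_{ab}$, with equality if $t$ lies between $\theta_a$ and $\theta_b$.
- We have $V_i\ge1$, and $V(t)\asymp V(u)$ if $|t-u|\le2$. The number of players within distance $2$ of $t$ is $\lesssim V(t)$.
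- For $g\in\mathbb R^n$, the variable $\langle g,\xi\rangle$ is a sum of independent centered terms, one for each game. Each term is bounded by $\operatorname{osc}(g)/N$, and the total variance is $g^TLg/N$.
- If $T$ is a sum of independent centered terms bounded by $a$, with total variance $\tau^2$, then $ET^4\le3\tau^4+a^2\tau^2$.

In particular,

$$\frac{V_i-1}{4N}\le E\xi_i^2\le\frac{V_i}N,\qquad E\xi_i^4\le\frac{4V_i^2}{N^2}.\tag{2}$$

### A.1 Proofs for Section 2

**Proof of Proposition 1.** Let $\sum_ir_i=0$ and put $F(t)=\sum_{\theta_i>t}r_i$. Choose a continuous function $g$ with $g'=2F/V^2$, and set $x_i=r_i/V_i+g(\theta_i)$.

The function $u=Vg$ is bounded and satisfies $u'=V'g+2F/V$. Hence $u''=V''g+2F'/V$ in the sense of distributions. Since $k_j-k_j''$ is twice the unit mass at $\theta_j$, the function $u-\sum_jx_jk_j$ is a bounded solution of $z''=z$. It therefore vanishes.

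Evaluating at $\theta_i$ gives $V_ig(\theta_i)=\sum_jk_{ij}x_j$, that is, $\sum_jk_{ij}(x_i-x_j)=r_i$. Taking $r=e_j-e_i$ yields $x_j-x_i=\varrho_{ij}$. The bounds on $R_{ij}$ follow from $k_{ij}/4\le w_{ij}\le k_{ij}$. ∎

**Proof of (1).** The first bound follows from $E\max_i(\xi_i/V_i)^4\le4B/N^2$, by (2). Bernstein's inequality and a union bound give $E\max_i|\xi_i|/V_i\lesssim\sqrt a+a$, where $a=\log n/(N\min_iV_i)$. Since $\kappa\le1$, the second bound follows. ∎

**Lemma 3.** *For every $u\in\mathbb R$,*

$$\sum_jk_j(u)\,d(u,\theta_j)\le\frac1{V(u)},\qquad\sum_{\theta_i\le u<\theta_j}k_{ij}d_{ij}\le\frac12 .$$

*Proof.* Put $V_+(t)=\sum_{\theta_j>t}k_j(t)$. Then $(e^tV)'=2e^tV_+$ almost everywhere, so

$$\sum_{\theta_j>u}k_j(u)d(u,\theta_j)=\int_u^\infty e^{u-t}\frac{V_+(t)}{V(t)^2}dt=\frac{e^u}2\int_u^\infty\frac{(e^tV)'}{(e^tV)^2}dt\le\frac1{2V(u)}.$$

By reflection, the same bound holds for the sum over $\theta_j\le u$. This proves the first claim.

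For the second, write $k_{ij}d_{ij}=k_i(u)k_j(u)\{d(\theta_i,u)+d(u,\theta_j)\}$ and apply the two one-sided bounds. ∎

### A.2 Proofs for Section 3.2

**Proof of Lemma 1.** *Part (i).* The likelihood equations say that $s_i$ is the value at $\hat\theta_i$ of the strictly increasing function $t\mapsto\sum_j\sigma(t-\hat\theta_j)$. This function does not depend on $i$.

*Part (ii).* This is a stochastic monotonicity argument (Daley, 1968). For $z\in\mathbb R^n$, put $h_z(t)=\sum_jp_j(t)z_j$. Since $\partial_t\log\sigma'(t-\theta_j)=\tau_j(t):=\tanh((\theta_j-t)/2)$, we have

$$h_z'(t)=\sum_{a<b}p_a(t)p_b(t)(z_b-z_a)\big(\tau_b(t)-\tau_a(t)\big).\tag{3}$$

Thus the positive stochastic matrix $\Pi=(p_j(\theta_i))_{i,j}$ maps nondecreasing vectors to nondecreasing vectors.

We have $L=\operatorname{diag}(v_i)(I-\Pi)$, and the stationary law of $\Pi$ is proportional to $(v_i)$. The vector $g=e_n/v_n-e_1/v_1$ is nondecreasing and has stationary mean zero. Hence $\sum_{l\ge0}\Pi^lg$ converges, is nondecreasing, and equals $\varphi$ up to a constant. ∎

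**Proof of Theorem 2.** For a constant $c_0$ independent of $y$,

$$\Psi(y):=\langle\varphi,m(y)\rangle=c_0+\sum_{i<j}(\varphi_j-\varphi_i)\,\sigma(y_j-y_i).\tag{4}$$

The coefficients are nonnegative by Lemma 1(ii), and $\sigma$ is concave on $[0,\infty)$. Hence $\Psi$ is concave on the cone of nondecreasing vectors. Its gradient at $\theta$ is $L\varphi=e_n-e_1$. The rearrangement inequality and Lemma 1(i) now give

$$\langle\varphi,s\rangle\le\langle\varphi,s^\uparrow\rangle=\Psi(\hat\theta^\uparrow)\le\Psi(\theta)+\operatorname{osc}(\hat\theta)-\operatorname{osc}(\theta).\qquad∎$$

Write $f_{ij}=w_{ij}|\varphi_i-\varphi_j|$ and $h=h_\varphi$. Summing the last $n-l$ coordinates of $L\varphi=e_n-e_1$ gives

$$\sum_{i\le l<j}f_{ij}=1\qquad(1\le l<n).\tag{5}$$

In particular, $f_{ij}\le1$. The same equation also gives

$$\varphi_i=h(\theta_i)+\frac{1\{i=n\}-1\{i=1\}}{v_i}.\tag{6}$$

**Proof of Proposition 2(i).** We use the following theorem of Feige (2006). If $X$ is a sum of independent nonnegative variables, each with mean at most one, then for every $\epsilon>0$,

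$$P(X<EX+\epsilon)\ge\min\{\epsilon/(1+\epsilon),\,1/13\}.$$

Let $\nu=R_{1n}/N=\operatorname{Var}Z$. By Theorem 2, $\mathcal E\ge Z$. Since $\nu\ge\varrho/N$, it suffices to show that $P(Z\ge c\min\{1,\sqrt\nu\})\ge c$.

For a game $\gamma$ between $i<j$, let $U_\gamma$ indicate that $i$ wins. Put $q_\gamma=EU_\gamma\le1/2$ and $a_\gamma=(\varphi_j-\varphi_i)/N$. Then

$$Z=\sum_\gamma a_\gamma(q_\gamma-U_\gamma),\qquad0\le a_\gamma\le\nu,\qquad a_\gamma q_\gamma\le2f_{ij}/N\le2 .$$

Call a game *large* if $a_\gamma>\sqrt\nu$. Let $T$ be the part of $Z$ coming from the other games, and put $\tau^2=\operatorname{Var}T$.

Over the large games, $\sum q_\gamma\le2\sum a_\gamma^2q_\gamma(1-q_\gamma)/\nu\le2$. Since $1-q\ge4^{-q}$ for $q\le1/2$, all their $U_\gamma$ vanish with probability at least $1/16$. This event is independent of $T$, and on it $Z=T+\sum_{\rm large}a_\gamma q_\gamma\ge T$.

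If $\tau^2\ge\nu/2$, then $ET^4\le5\tau^4$. Hölder's inequality gives $ET_+=E|T|/2\ge\tau/(2\sqrt5)$. The Paley–Zygmund inequality then yields $P(T\ge c\sqrt\nu)\ge c$.

If $\tau^2<\nu/2$, then $\sum_{\rm large}a_\gamma q_\gamma\ge\sum_{\rm large}a_\gamma^2q_\gamma/\nu\ge1/2$. Feige's theorem, applied to the remaining variables $a_\gamma U_\gamma/2$, gives $P(T>-1/4)\ge1/13$. Hence $P(Z>1/4)\ge c$. ∎

Part (ii) requires pointwise information about $\varphi$. Let

$$\mathcal I=\{i:\theta_1+1<\theta_i<\theta_n-1\}.$$

**Lemma 4.** *There is a universal $\eta\in(0,1/4]$ such that the following hold.*

*(a) $0\le h'(t)\lesssim V(t)^{-2}$ for all $t$.*

*(b) $|\varphi_i-\varphi_j|\gtrsim V_i^{-2}$ whenever $\theta_1+2\eta\le\theta_i\le\theta_n-2\eta$ and $|\theta_i-\theta_j|\ge\eta$.*

*(c) $\sum_{j:|\theta_j-\theta_i|\ge2\eta}f_{ij}\gtrsim V_i^{-1}$ for all $i\in\mathcal I$.*

*Proof.* *Part (a).* In (3), we have $p_ap_b\lesssim w_{ab}/V(t)^2$ and $\tau_b-\tau_a=2\int_{\theta_a}^{\theta_b}\sigma'(u-t)\,du$. By (5),

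$$h'(t)\lesssim V(t)^{-2}\int\sigma'(u-t)\sum_{\theta_a\le u<\theta_b}f_{ab}\,du\le V(t)^{-2}.$$

*Part (b).* Let $\theta_1+\eta\le t\le\theta_n-\eta$, and consider the pairs with $\theta_a\le t<\theta_b$. Their total flow $\sum f_{ab}$ is one, by (5).

The pairs with $\theta_b-\theta_a<\eta$ involve neither player $1$ nor player $n$. There are $\lesssim V(t)^2$ of them, and each has $f_{ab}\lesssim\eta V(t)^{-2}$ by (6) and part (a). For small $\eta$, their total flow is therefore at most $1/2$.

Every remaining pair has $\tau_b-\tau_a\ge\tanh(\eta/4)$ and $p_ap_b\ge w_{ab}/(16V(t)^2)$. Thus (3) gives $h'(t)\gtrsim V(t)^{-2}$. Integrate this over the interval of length $\eta$ running from $\theta_i$ toward $\theta_j$. The claim follows because $|\varphi_i-\varphi_j|\ge|h(\theta_i)-h(\theta_j)|$ by (6).

*Part (c).* By (5),

$$1\le\sum_{\theta_a\le\theta_i<\theta_b}k_{ai}k_{ib}\big(|\varphi_b-\varphi_i|+|\varphi_i-\varphi_a|\big)\le4V_i\sum_jf_{ij}.$$

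By (6) and part (a), the terms with $|\theta_j-\theta_i|<2\eta$ contribute $\lesssim V_i\cdot V_i\cdot\eta V_i^{-2}=\eta$ to the right side. This is at most $1/2$ for small $\eta$. ∎

**Proof of Proposition 2(ii).** When the MLE exists, put $\delta=\hat\theta-\theta$ and $\delta_{ij}=\delta_j-\delta_i$. Define

$$G=\sum_{i\in\mathcal I}V_i^{-2}\sum_jk_{ij}\delta_{ij}^2,\qquad D_i=\sum_{j:|\theta_j-\theta_i|\ge\eta}f_{ij}\delta_{ij}^2 .$$

*Step 1: $G\lesssim\sum_iD_i$.* Lemma 4(b) handles the terms of $G$ with $|\theta_j-\theta_i|\ge\eta$.

Now let $i\in\mathcal I$ and $|\theta_j-\theta_i|<\eta$, and take any $l$ with $|\theta_l-\theta_i|\ge2\eta$. By Lemma 4(a) and (b),

$$|\varphi_l-\varphi_i|\le|\varphi_l-\varphi_j|+CV_j^{-2}\lesssim|\varphi_l-\varphi_j|.$$

Hence $f_{il}\lesssim f_{jl}$. Average the inequality $\delta_{ij}^2\le2\delta_{il}^2+2\delta_{jl}^2$ over these $l$, with weights proportional to $f_{il}$. Lemma 4(c) gives $\delta_{ij}^2\lesssim V_i(D_i+D_j)$.

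For such pairs $V_i\asymp V_j$, and each player $i$ belongs to $\lesssim V_i$ of them. Summing proves the claim.

*Step 2: curvature.* Put $b(\Delta,u)=\sigma(\Delta)+\sigma'(\Delta)u-\sigma(\Delta+u)$. We have $\Psi(\hat\theta)-\Psi(\theta)=Z$ and $\langle L\varphi,\delta\rangle=\delta_{1n}$. Therefore (4) gives

$$\delta_{1n}-Z=\sum_{i<j}(\varphi_j-\varphi_i)\,b(\theta_j-\theta_i,\delta_{ij}).\tag{7}$$

Suppose that $\mathcal E\le\epsilon\le\eta/2$. For $|u|\le\epsilon$, Taylor's formula shows that

- $b(\Delta,u)\gtrsim\sigma'(\Delta)u^2$ if $\Delta\ge\eta$;
- $b(\Delta,u)\ge0$ if $\Delta\ge\epsilon$;
- $|b(\Delta,u)|\lesssim\epsilon u^2$ if $0\le\Delta<\epsilon$.

Consider the pairs with $\theta_j-\theta_i<\epsilon$. Those with an endpoint in $\mathcal I$ contribute $\lesssim\epsilon G$ in absolute value to (7), by (6) and Lemma 4(a). For the other such pairs, the same two facts give

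$$\sum(\varphi_j-\varphi_i)\lesssim\sum_{i\notin\mathcal I}V_i^{-1}+\frac{V_1}{v_1}+\frac{V_n}{v_n}\lesssim1 .$$

They therefore contribute $\lesssim\mathcal E^2$. We obtain

$$\delta_{1n}-Z\ge c\sum_iD_i-C\epsilon G-C\mathcal E^2,$$

with constants independent of $\epsilon$. Fix a sufficiently small universal $\epsilon$. By Step 1,

$$G\lesssim\mathcal E+|Z|\qquad\text{on the event }\mathcal E\le\epsilon.\tag{8}$$

*Step 3: noise makes $G$ large.* If $\mathcal E\le1$, the likelihood equations give

$$|\xi_i|=|m_i(\hat\theta)-m_i(\theta)|\lesssim\sum_jk_{ij}|\delta_{ij}|.\tag{9}$$

Let $\mathcal J=\{i\in\mathcal I:V_i\ge2\}$, and put

$$B'=\sum_{i\in\mathcal J}V_i^{-2},\qquad X=\sum_{i\in\mathcal J}\frac{\xi_i^2}{V_i^3}.$$

By (9) and the Cauchy–Schwarz inequality, $X\lesssim G$ on the event $\mathcal E\le1$. By (2), $EX\ge B'/(8N)$ and $(EX^2)^{1/2}\le2B'/N$. The Paley–Zygmund inequality gives

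$$P\big(X\ge B'/(16N)\big)\ge1/1024.\tag{10}$$

We next check that $B-B'\lesssim\varrho$. The players outside $\mathcal I$ contribute $\lesssim V_1^{-1}+V_n^{-1}$ to $B$. Each $i\in\mathcal I\setminus\mathcal J$ satisfies $V_i^{-2}\lesssim d(\theta_i-1,\theta_i+1)$. The corresponding intervals lie in $[\theta_1,\theta_n]$ and have bounded overlap, so these players contribute $\lesssim d_{1n}$.

*Step 4: conclusion.* Let $K$ be a large universal constant. If $\varrho\ge N$ or $B/N\le K\sqrt{\varrho/N}$, the assertion follows from part (i). Otherwise

$$\varrho/N\le\sqrt{\varrho/N}<B/(KN),$$

and so $B'\ge B/2$.

Chebyshev's inequality gives $P(|Z|>100\sqrt{\varrho/N})\le1/2500$. Combine this with (8) and (10). With probability at least $c$, either $\mathcal E>\epsilon$ or

$$\frac BN\lesssim\mathcal E+\frac{B}{KN}.$$

For large $K$, the second alternative gives $\mathcal E\gtrsim B/N$. ∎

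### A.3 Proofs for Section 3.3

**Proof of Lemma 2.** We first prove a maximum principle. For any $t\in\mathbb R$,

$$\text{if }\ \sum_j\mu_j=0\ \text{ and }\ |\mu_j|\le a\,k_j(t)\ \text{ for all }j,\quad\text{then}\quad\operatorname{osc}(\tilde L^+\mu)\le\frac{2\Lambda a}{V(t)}.\tag{11}$$

Let $y=\tilde L^+\mu$ and $\bar y=\sum_ik_i(t)y_i/V(t)$. If $j$ maximizes $y$, then

$$a\,k_j(t)\ge\sum_i\tilde w_{ij}(y_j-y_i)\ge\Lambda^{-1}k_j(t)V(t)(y_j-\bar y).$$

The same argument at a minimizer proves (11).

Set $\tilde w_{ii}=1$ and $\tilde v_i=\sum_j\tilde w_{ij}$. Define probability vectors $\tilde\pi_i=(\tilde w_{ij}/\tilde v_i)_j$ and $\pi(t)=(k_j(t)/V(t))_j$. Since $\tilde Le_i/\tilde v_i=e_i-\tilde\pi_i$, we have

$$r=\tilde L\Big(\sum_i\frac{r_i}{\tilde v_i}e_i\Big)+\sum_ir_i\big(\tilde\pi_i-\pi(\theta_i)\big)+\int\pi'(t)\sum_{\theta_i>t}r_i\,dt .$$

The first term contributes at most $2\Lambda\max_i|r_i|/V_i$ to $\operatorname{osc}(\tilde L^+r)$.

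The vectors $\tilde\pi_i-\pi(\theta_i)$ and $\pi'(t)$ sum to zero. Their $j$th entries are bounded in absolute value by $\Lambda^2k_{ij}/V_i$ and $2k_j(t)/V(t)$, respectively. Apply (11) to each of them and use the triangle inequality. ∎

**Proof of Theorem 3.** *Part (i).* Put $x_{ij}=x_i-x_j$ and

$$Q=\sum_{i<j}k_{ij}\big(V_i^{-2}+V_j^{-2}+d_{ij}\big)x_{ij}^2 .$$

By Proposition 1, $Ex_{ij}^2=R_{ij}/N\lesssim(V_i^{-1}+V_j^{-1}+d_{ij})/N$. Using $V_i^{-2}V_j^{-1}\le V_i^{-3}+V_j^{-3}$ and $V_i\ge1$, we obtain

$$N\,EQ\lesssim\sum_{i,j}k_{ij}V_i^{-3}+\sum_{i,j}k_{ij}d_{ij}V_i^{-1}+\sum_{i<j}k_{ij}d_{ij}^2 .$$

The first sum equals $B$. By Lemma 3, the second is at most $B$, and the third satisfies

$$\sum_{i<j}k_{ij}d_{ij}^2=\int_{\theta_1}^{\theta_n}\sum_{\theta_i\le u<\theta_j}k_{ij}d_{ij}\,\frac{du}{V(u)^2}\le\frac{d_{1n}}2 .$$

Thus $EQ\lesssim(B+\varrho)/N$.

Suppose that $\operatorname{osc}(x)\le1$, and let $r=s-m(\theta+x)$. Since $Lx=\xi$,

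$$r_i=\sum_jb(\theta_i-\theta_j,x_{ij}).$$

The summands are antisymmetric in $(i,j)$ and are $\lesssim k_{ij}x_{ij}^2$ in absolute value. Hence

$$|r_i|\lesssim\sum_jk_{ij}x_{ij}^2,\qquad\Big|\sum_{\theta_i>t}r_i\Big|\lesssim\sum_{\theta_i\le t<\theta_j}k_{ij}x_{ij}^2 .$$

Whenever $\operatorname{osc}(y-\theta)\le2$, Lemma 2 applies to $L(y)$ with a universal $\Lambda$. It gives

$$\operatorname{osc}\big(L(y)^+r\big)\le C_0\{\operatorname{osc}(x)^2+Q\}.$$

Solve the differential equation $\dot y=L(y)^+r$ with $y(0)=\theta+x$. If $C_0\{\operatorname{osc}(x)^2+Q\}<1$, the solution cannot leave the region $\operatorname{osc}(y-\theta)\le2$ before time one. The sum of its coordinates is constant, so it stays in a compact set and exists on $[0,1]$.

Along the solution, $m(y)$ has constant derivative $r$. Therefore $m(y(1))=s$, so $y(1)$ is an MLE. Integrating the bound on $\operatorname{osc}(\dot y)$ proves the claim.

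*Part (ii).* The equation $Lx=\xi$ reads $x_i=\xi_i/v_i+h_x(\theta_i)$. Take $W$ to be the oscillation of $h_x$ on $[\theta_1,\theta_n]$. Since $v_i\ge V_i/4$, it remains only to bound $EW$.

For $a<b$ in this interval,

$$h_x(b)-h_x(a)=\langle g,\xi\rangle,\qquad g=L^+\big(p(b)-p(a)\big).$$

The vector $p'(t)$ sums to zero, and $|p_j'(t)|\le8k_j(t)/V(t)$. Integrating (11) gives $\operatorname{osc}(g)\lesssim d(a,b)$. Moreover, $g^TLg=\langle g,p(b)-p(a)\rangle\le\operatorname{osc}(g)$. Since $d(a,b)\le N$, the fourth moment bound yields

$$E\big(h_x(b)-h_x(a)\big)^4\lesssim\big(d(a,b)/N\big)^2 .$$

Divide $[\theta_1,\theta_n]$ into $2^l$ intervals of equal $d$-length. The expected maximum of the $2^l$ absolute increments is $\lesssim2^{-l/4}\sqrt{d_{1n}/N}$. Summing over $l\ge0$ and using the continuity of $h_x$ gives $EW\lesssim\sqrt{\varrho/N}$. ∎

### A.4 Proofs for Section 3.1

**Proof of Theorem 1.** By (9), $\min\{1,\max_i|\xi_i|/V_i\}\lesssim\min\{1,\mathcal E\}$. Taking expectations and using Proposition 2 proves the lower bound.

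The upper bound is trivial if $\varrho>N$, so suppose that $\varrho\le N$. We claim that

$$\min\{1,\mathcal E\}\lesssim\min\{1,\operatorname{osc}(x)\}+Q .$$

On the event in Theorem 3(i), this follows from the expansion. Outside that event, the right side is at least $c$. Now take expectations, apply Theorem 3(ii), and use $\varrho/N\le\sqrt{\varrho/N}$. ∎

**Proof of Corollary 1.** We have $\mathcal E\to0$ in probability exactly when $E\min\{1,\mathcal E\}\to0$. By (1), $B/N\to0$ implies $\kappa\to0$. The result follows from Theorem 1. ∎

### A.5 Proofs for Section 4

**Proof of Corollary 2.** *Part (i).* Every $k_{ij}$ is at least $1/M_n$. Comparison with the complete network of conductances $1/M_n$ gives $\varrho_{ij}\le2M_n/n$.

We have $V_i^{-2}\lesssim\int_{\theta_i-1}^{\theta_i+1}V^{-2}$, and $\lesssim V(t)$ players lie within distance one of $t$. Hence

$$B\lesssim\int_{\theta_1-1}^{\theta_n+1}\frac{dt}{V(t)}.$$

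Above a median of the $\theta_i$, we have $V(t)\ge(n/2)\exp(\theta_1-t)$. Below it, $V(t)\ge(n/2)\exp(t-\theta_n)$. Thus $B\lesssim M_n/n$, and sufficiency follows from Corollary 1.

For necessity, place $n-1$ players at $0$ and one at $\log M_n$. The total conductance at the last player is $(n-1)/M_n$, so $\varrho\ge M_n/(n-1)$.

*Part (ii).* We have $\min_iV_i\ge n/M_n$. Theorem 3, (1) and the preceding bounds give

$$\operatorname{osc}(\hat\theta-\theta-x)=O_P\Big(\frac{M_n\log n}{nN}\Big).$$

Since $R_{ij}\ge\varrho_{ij}\ge2/n$, this is $o_P(\sqrt{R_{ij}/N})$.

The variable $x_i-x_j=\langle L^+(e_i-e_j),\xi\rangle$ has variance $R_{ij}/N\to0$. By the maximum principle, $\operatorname{osc}(L^+(e_i-e_j))=R_{ij}$, so its independent terms are bounded by $R_{ij}/N$. Lindeberg's theorem applies. ∎

**Proof of Corollary 3.** On $[\theta_1,\theta_n]$ we have $V\asymp n/D$. Hence

$$B\asymp\frac{D^2}n,\qquad\max_{i,j}R_{ij}\asymp\varrho\asymp\frac Dn+\frac{D^3}{n^2},\qquad\kappa\lesssim\sqrt{\frac{D\log n}n}.$$

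Parts (i) and (ii) follow from Corollary 1 and Theorem 1. These estimates also give part (iii), except for existence.

The MLE exists when the directed graph of wins is strongly connected (Zermelo, 1929; Ford, 1957). For $D=n^\gamma$, each consecutive pair $i,i+1$ has $\gtrsim n/D$ other players within distance $2$ of both. Independently, each of these players provides a two-step chain of wins from $i$ to $i+1$ with probability at least $c$. The same holds in the opposite direction. Strong connectivity therefore fails with probability at most $2n\exp(-cn/D)$, which tends to zero. ∎
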